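\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathcal Q}
\newcommand\K{\mathcal K}
\newcommand\bA{\mathbf A}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\hth}{\hat\theta}
\newcommand{\ii}{\sqrt{-1}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title[Coupled $\textrm{d}$HYM equations and contact sets]
{Coupled deformed Hermitian Yang-Mills equations, abelian surfaces and contact sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Schlitzer and Stoppa coupled the deformed Hermitian Yang-Mills (dHYM) equation to scalar curvature. They solved the resulting system on abelian surfaces, with a source term, for nearby classes and small coupling constant. We give a short proof of their theorem which also removes both restrictions. The solution comes from Schauder's fixed point theorem and one linear estimate, proved by measuring the contact sets of a convex potential. The proof uses no continuity path, linearisation, curvature sign or Harnack inequality.
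\end{abstract}
\maketitle

\section{Introduction}
Consider a compact K\"ahler manifold $X$ of dimension $n$, with a K\"ahler class $[\omega]$ and a real $(1,1)$-class $[F]$. In the motivating case $\ii F$ is the curvature of a line bundle. When the left hand side is nonzero, define $\hat r>0$ and a phase $\hth$ by
\[
\int_X(\omega-\ii F)^n=\hat r\,e^{\ii\hth}\int_X\omega^n .
\]
Schlitzer and Stoppa \cite{SS} derived from a moment map the system
\begin{equation}\label{system}
\begin{cases}
\im\big(e^{-\ii\hth}(\omega-\ii F)^n\big)=0\\[2pt]
s(\omega)-\alpha\,\dfrac{\re\big(e^{-\ii\hth}(\omega-\ii F)^n\big)}{\omega^n}=f
\end{cases}
\end{equation}
for representatives $\omega$, $F$ of the two classes. Here $s(\omega)$ is the scalar curvature, $\alpha$ is a coupling constant and $f$ is a source term.

Their main existence theorem for \eqref{system}, \cite[Theorem 11]{SS}, concerns abelian surfaces and is proved by the continuity method. Assuming $F\ge0$, they bound the coupling term. They then apply the determinant bounds of Feng-Sz\'ekelyhidi \cite{FS}, the H\"older estimate of Caffarelli-Guti\'errez \cite{CG} and Caffarelli's Monge-Amp\`ere estimate \cite{Caf}. It remains to keep $F$ positive along the path and to invert the linearised system, and these steps require $[F]$ to be close to $[\omega]$.

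In this paper we prove the theorem (Theorem \ref{main}) from two observations.

First, on a surface the coupling term is, up to a constant, the Laplacian of a convex function $w$. Adding a multiple of $w$ to the logarithm of the volume form gives a function whose Laplacian is prescribed and bounded. So the coupling term never has to be estimated.

Second, if $v$ is the convex potential of the metric and $G$ has bounded Laplacian, then $v+tG$ lies above its tangent plane at all points outside a set of volume $O(t^2)$. A point which is good for both $t$ and $-t$ controls $G$ from both sides. This gives an oscillation bound that is \emph{uniform over all invariant metrics}, and also a H\"older bound (Proposition \ref{key}). It replaces the estimates of both \cite{FS} and \cite{CG}. Because the bound holds for the linear problem, a fixed point theorem applies directly. The only nonlinear PDE result we quote is the solvability of the periodic Monge-Amp\`ere equation, which is the dHYM equation itself.

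Several ingredients are borrowed. The reduction of dHYM on surfaces to a Monge-Amp\`ere equation is due to Jacob-Yau \cite{JY}. The resulting form of \eqref{system} appears in Scarpa \cite[Section 4.1]{Sc} and is of the type studied by Datar-Pingali \cite{DP}. Solving a fourth order equation by topological methods, as a Monge-Amp\`ere equation coupled to a linear one, follows Trudinger-Wang \cite{TW}. Absorbing an unbounded term into the unknown is a device from the theory of singular Abreu equations \cite{KLWZ}. Measuring contact sets is the Alexandrov-Bakelman-Pucci method; for its use with a convex potential see \cite{CG} and Le's account \cite{Le}, which follows Savin. In K\"ahler geometry, Guo-Phong-Sturm \cite{GPS} obtained uniform linear estimates by comparison with Monge-Amp\`ere equations. Wang \cite{W} has a different two-dimensional proof of the estimate of \cite{CG}, by partial Legendre transform. To our knowledge the $O(t^2)$ bound, and its use in Proposition \ref{key}, are new.

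Section \ref{back} contains the statements, and Sections \ref{est} and \ref{fix} contain the whole proof of Theorem \ref{main}. The last two sections are supplements. They give short proofs of the large radius theorem and of the moment map formula of \cite{SS}.

\section{Background and main results}\label{back}
\subsection{Invariant metrics}
We use the setting of \cite{FS,SS}. Thus $X=\C^n/\Lambda$, the K\"ahler class contains $\omega_0=\ii\sum dz_j\wedge d\bar z_j$, and all tensors are invariant under a real subtorus acting by translations along $\ii\R^n$. They descend to $T=\R^n/\Gamma$, where $\Gamma=\re\Lambda$, with coordinate $y=\re z$. (In those papers $\Gamma=\Z^n$.) We normalise Lebesgue measure so that $T$ has volume $1$, and we identify $(1,1)$-forms with Hermitian matrices. Each class has a constant representative, and adding the Hessian of a periodic function preserves the class.

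For a real symmetric matrix $B$, let $\Q_B$ be the set of $C^2$ functions $\frac12y^TBy+g(y)$ with $g$ periodic. We call $g$ the \emph{periodic part}. A \emph{potential} is a function $v\in\Q_I$ with $D^2v>0$. It defines the metric $\omega=D^2v$, and we write
\[
\Delta_v=v^{ij}\partial_i\partial_j,\qquad d\nu=\det D^2v\,dy .
\]
Then $s(\omega)=-\frac14\Delta_v\log\det D^2v$.

The symplectic coordinate is $x=\nabla v(y)$. Its inverse is $y=\nabla u(x)$, where $u$ is the Legendre transform of $v$. The map $\nabla v$ is a diffeomorphism of $T$ taking $\nu$ to $dx$, so $\nu$ is a probability measure. For $G\in\Q_B$, Stokes' theorem gives $\int_T\det D^2(v+tG)\,dy=\det(I+tB)$. The term linear in $t$ is
\begin{equation}\label{mean}
\int_T\Delta_vG\,d\nu=\tr B .
\end{equation}

\subsection{The equations on abelian surfaces}
As in \cite{SS}, the source term is prescribed in symplectic coordinates: $f(\nabla u(x))=A(x)$. Integrating \eqref{system} shows that $A$ must have mean $-\alpha\hat r$.

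\begin{thm}\label{main}
Let $X$ be an abelian surface and let $[F]$ be any real $(1,1)$-class with $\sin\hth\neq0$, that is, $[F]\cup[\omega_0]\ne0$. Let $\alpha\in\R$, and let $A\in C^\infty(T)$ have mean $-\alpha\hat r$. Then there are a smooth potential $v$ and a smooth invariant form $F$ in the given class such that $(D^2v,F)$ solves \eqref{system} with $f=A\circ\nabla v$.
\end{thm}

Theorem 11 of \cite{SS} is the special case in which $[F]$ is K\"ahler and close to $[\omega_0]$, $\sin\hth<0<\cos\hth$, and $\alpha=\alpha'\cos\hth$ with $\alpha'>0$ fixed. Their result for data of one variable, \cite[Theorem 15]{SS}, also follows (Remark \ref{ode}).

Our a priori estimate is the following. We write $\|B\|$ for the operator norm and $[g]_\delta$ for the H\"older seminorm.

\begin{prop}\label{key}
Let $n=2$ and let $v$ be a potential. Suppose $G\in\Q_B$ has periodic part $g$, with $\|B\|\le M$ and $|\Delta_vG|\le M$. Then:
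\begin{enumerate}
\item[(i)] $\osc g\le CM$, where $C$ depends only on $\Gamma$;
\item[(ii)] if $\det D^2v\ge\lambda>0$, then $[g]_{1/2}\le C_\lambda M$, where $C_\lambda$ depends only on $\Gamma$ and $\lambda$.
\end{enumerate}
\end{prop}

\subsection{Quoted results}
Besides Schauder's fixed point theorem, the proof of Theorem \ref{main} uses two standard facts, both also used in \cite{SS}. Fix an integer $l\ge0$ and $0<\delta<1$.

\smallskip\noindent
\textbf{(MA)} \emph{Let $S>0$ be a symmetric matrix, and let $\rho\in C^{l,\delta}(T)$ be positive with $\int_T\rho\,dy=\det S$. There is a convex $W\in\Q_S$, unique up to a constant, with $\det D^2W=\rho$. It is of class $C^{l+2,\delta}$, and $\|D^2W\|_{C^{l,\delta}}$ is bounded in terms of $\Gamma$, $l$, $\delta$, $\|S\|$, $\inf\rho$ and $\|\rho\|_{C^{l,\delta}}$.}

This is the invariant Calabi-Yau theorem together with Caffarelli's estimate \cite{Caf}. See \cite{CL}, and also \cite[Theorems 2.1, 2.2]{ACDF} for the square torus.

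\smallskip\noindent
\textbf{(L)} \emph{If $v$ is a $C^{l+2,\delta}$ potential and $\Psi\in C^{l,\delta}(T)$ has $\int_T\Psi\,d\nu=0$, then $\Delta_vq=\Psi$ has a solution $q\in C^{l+2,\delta}(T)$, unique up to a constant, and the Schauder estimates hold.}

Indeed $\Delta_v$ is Fredholm of index zero and its kernel consists of constants, so \eqref{mean} identifies its image.

\subsection{Large radius limit}
The same fixed point argument gives \cite[Theorem 14]{SS}, on the K\"ahler-Yang-Mills equations of \cite{AGG}.

\begin{thm}\label{large}
Let $X$ be an abelian variety of dimension $n$. Let $F_0$ be a constant K\"ahler form of trace $d$, and let $\alpha\in\R$, $A\in C^\infty(T)$. For all $k$ sufficiently large, depending only on $n$, $\Gamma$, $d$, $\alpha$ and $\sup|A|$, there are smooth invariant forms $\omega=D^2v$ and $F\in n[F_0]+(k-1)d\,[\omega_0]$ with
\[
\Lambda_\omega F=nkd,\qquad s(\omega)+\frac{\alpha}{(nk)^2}\Lambda^2_\omega(F\wedge F)=A\circ\nabla v+c_k .
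\]
The constant $c_k$ is fixed by integration, and vanishes when $A$ has the cohomologically required mean.
\end{thm}

\subsection{Moment map}
Let $L$ be a Hermitian line bundle on a compact K\"ahler manifold $(X,\omega)$. A unitary connection $\bA$ is an imaginary $1$-form on the circle bundle, and we put $\Omega=\omega-d\bA$. The space of connections carries the Collins-Yau form \cite{CY}
\[
\omega^{\rm dHYM}(a,b)=-\int_Xa\wedge b\wedge\re\big(e^{-\ii\hth}\Omega^{n-1}\big).
\]
The extended gauge group \cite{AGG} consists of the unitary automorphisms of $L$ covering Hamiltonian diffeomorphisms. An element $\zeta$ of its Lie algebra covers a vector field $\eta$ with $\iota_\eta\omega=d\phi$ and $\int_X\phi\,\omega^n=0$.

\begin{thm}[{\cite[Theorem 2]{SS}}]\label{moment}
The extended gauge group preserves $\omega^{\rm dHYM}$ and has the equivariant moment map
\[
\langle\mu(\bA),\zeta\rangle=\frac1n\re\int_Xe^{-\ii\hth}\big(\phi+\bA(\zeta)\big)\,\Omega^n .
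\]
\end{thm}
Since $\bA(\zeta)$ is imaginary, expanding the real part gives the two terms in the formula of \cite{SS}.

\section{A priori estimates and Proposition \ref{key}}\label{est}
In this section $C$ and $c$ denote positive constants depending only on $\Gamma$. We begin with a consequence of periodicity.

\begin{lem}\label{grad}
Let $W\in\Q_S$ have periodic part $\varphi$. If $W$ lies above its tangent plane at $y$, then $|\nabla\varphi(y)|\le C\|S\|$.
\end{lem}
\begin{proof}
For $\gamma\in\Gamma$, the tangent plane inequality at $y\pm\gamma$ reads $\pm\nabla\varphi(y)\cdot\gamma\le\frac12\gamma^TS\gamma$. Apply this to a basis of $\Gamma$.
\end{proof}

Now let $v$, $G$ be as in Proposition \ref{key}. By scaling $G$ we may take $M=1$. For $|t|\le\frac12$ put $v_t=v+tG$, and define the \emph{contact set}
\[
E_t=\{y\in\R^2: v_t\text{ lies above its tangent plane at }y\}.
\]
It is closed. It is also periodic, because translation by $\Gamma$ changes $v_t$ by an affine function.

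\begin{lem}\label{contact}
We have $\nu(T\setminus E_t)\le\frac52t^2$.
\end{lem}
\begin{proof}
Since $v_t$ grows quadratically, $v_t-p\cdot y$ has a minimum for every $p\in\R^2$. So $\nabla v_t$ maps $E_t/\Gamma$ onto the torus $\R^2/(I+tB)\Gamma$, which has area $\det(I+tB)$. On $E_t$ we have $D^2v_t\ge0$. The area formula and the arithmetic-geometric mean inequality give
\begin{equation}\label{abp}
\det(I+tB)\le\int_{E_t/\Gamma}\det D^2v_t\,dy\le\int_{E_t/\Gamma}\Big(1+\frac t2\Delta_vG\Big)^2d\nu .
\end{equation}
The last integrand is at most $1+t\Delta_vG+t^2/4$. By \eqref{mean}, the function $1+t\Delta_vG$ has integral $1+t\tr B$ over $T$, and it is at least $\frac12$ everywhere. Hence
\[
1+t\tr B+t^2\det B\le1+t\tr B-\tfrac12\nu(T\setminus E_t)+\tfrac14t^2 .
\]
The linear terms cancel, and $|\det B|\le1$.
\end{proof}

Next we compare the values of $g$ at two points. Put
\[
R(\xi,y)=v(\xi)-v(y)-\nabla v(y)\cdot(\xi-y)\ge0 .
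\]
Lemma \ref{grad} applied to $v$ gives $\big|R(\xi,y)-\frac12|\xi-y|^2\big|\le C|\xi-y|$. Fix a fundamental parallelogram $P$. We can then fix a ball $U$, depending only on $\Gamma$, which contains the $1$-neighbourhood of $P$ and all the sets
\[
S_h(\xi)=\{y:R(\xi,y)\le h\},\qquad \xi\in P,\quad 0<h\le1 .
\]

\begin{lem}\label{two}
If $0<t\le\frac12$, $\xi,\xi'\in U$ and $y\in U\cap E_t\cap E_{-t}$, then
\[
t\big(g(\xi)-g(\xi')\big)\le2R(\xi,y)+C|\xi-\xi'| .
\]
\end{lem}
\begin{proof}
Add the inequalities
\begin{align*}
v_t(\xi')&\ge v_t(y)+\nabla v_t(y)\cdot(\xi'-y),\\
v_{-t}(\xi)&\ge v_{-t}(y)+\nabla v_{-t}(y)\cdot(\xi-y),
\end{align*}
and use $v_t+v_{-t}=2v$. This gives
\[
t\big(G(\xi)-G(\xi')\big)\le2R(\xi,y)+v(\xi')-v(\xi)-\nabla v_t(y)\cdot(\xi'-\xi).
\]
By Lemma \ref{grad}, $|\nabla v_t(y)|\le C$ and $|\nabla v|\le C$ on $U$. The quadratic $G-g$ is also $C$-Lipschitz on $U$.
\end{proof}

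For the H\"older bound we need a good point $y$ with $R(\xi,y)$ small. It will come from the usual area bound for sections of a convex function, whose proof we include. We write $|\cdot|$ for Lebesgue measure and lift $\nu$ to $\R^2$.

\begin{lem}\label{area}
If $\det D^2v\ge\lambda$, then $\nu(S_h(\xi))\ge c\sqrt\lambda\,h$.
\end{lem}
\begin{proof}
Write $S=S_h(\xi)$ and $x_0=\nabla v(\xi)$. In the coordinate $x=\nabla v(y)$ we have $R(\xi,y)=u(x)-x\cdot\xi+v(\xi)$, a convex function of $x$ vanishing at $x_0$. Hence $K=\nabla v(S)-x_0$ is a convex body with $0$ in its interior, and $|K|=\nu(S)$.

Let $K^\circ=\{p:p\cdot x\le1\text{ for all }x\in K\}$. For $p\in K^\circ$, the function $R-hp\cdot(x-x_0)$ vanishes at $x_0$ and is nonnegative on the boundary of $x_0+K$. So it has an interior minimum, where $\nabla u=\xi+hp$. Thus $\xi+hK^\circ\subset S$, and $\nu(S)\ge\lambda h^2|K^\circ|$. Therefore
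\[
\nu(S)^2\ge\lambda h^2\,|K|\,|K^\circ| .
\]

It remains to check the weak Mahler inequality $|K||K^\circ|\ge c$. Choose $a,b\in K$ maximising $m=|\det(a,b)|$. Then $K$ contains the triangle $0ab$, of Euclidean area $m/2$. By Cramer's rule $K\subset\{\sigma a+\tau b:|\sigma|,|\tau|\le1\}$. So $K^\circ$ contains $\{p:|p\cdot a|+|p\cdot b|\le1\}$, of Euclidean area $2/m$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By Lemma \ref{contact}, the complement of $E_t\cap E_{-t}$ in $T$ has $\nu$-measure at most $5t^2$.

(i) For $t=\frac13$ this is less than $1$, so there is a point $y\in P\cap E_t\cap E_{-t}$. Apply Lemma \ref{two} to arbitrary $\xi,\xi'\in P$, noting that $R(\xi,y)\le C$.

(ii) By periodicity and (i), it is enough to bound $g(\xi)-g(\xi')$ when $\xi\in P$ and $t=|\xi-\xi'|^{1/2}$ is small in terms of $\Gamma$ and $\lambda$. A fixed number of translates of $P$ cover $U$, so $\nu(U\setminus(E_t\cap E_{-t}))\le Ct^2$. Take $h=C'\lambda^{-1/2}t^2\le1$, with $C'$ large. By Lemma \ref{area}, $S_h(\xi)$ contains a point $y$ of $E_t\cap E_{-t}$. Lemma \ref{two} now gives
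\[
g(\xi)-g(\xi')\le\frac{2h+Ct^2}{t}\le C_\lambda|\xi-\xi'|^{1/2}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{fix}
\subsection{Rewriting the equations}
Since $\sin\hth\ne0$, we may replace the unknown $F$ by $\chi=\cos\hth\,\omega-\sin\hth\,F$. Squaring the identity $-\sin\hth\,(\omega-\ii F)=\ii\,(e^{\ii\hth}\omega-\chi)$ gives
\begin{equation}\label{square}
\sin^2\hth\;e^{-\ii\hth}(\omega-\ii F)^2=2\,\omega\wedge\chi-e^{\ii\hth}\omega^2-e^{-\ii\hth}\chi^2 .
\end{equation}
So the first equation of \eqref{system} is $\chi^2=\omega^2$. When it holds, the right hand side of \eqref{square} is $(\Lambda_\omega\chi-2\cos\hth)\,\omega^2$.

Write the constant representative of $[\chi]$ as $H+\ii bJ$, with $H$ real symmetric, $b\in\R$ and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The imaginary and real parts of the integral of \eqref{square} give
\[
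\det H=1+b^2,\qquad\tr H=2\cos\hth+\hat r\sin^2\hth .
\]
The first identity forces $|\tr H|\ge2$, and the second gives $\tr H>-2$. Hence $H>0$.

We look for $\omega=D^2v$ and $\chi=D^2w+\ii bJ$, with $w\in\Q_H$. Then $\Lambda_\omega\chi=\Delta_vw$, and \eqref{system} becomes
\begin{equation}\label{reduced}
\begin{cases}
\det D^2w=\det D^2v+b^2\\
\Delta_v\big(\log\det D^2v+\beta w\big)=\tilde A\circ\nabla v,
\end{cases}
\end{equation}
where $\beta=4\alpha/\sin^2\hth$ and $\tilde A=2\beta\cos\hth-4A$. The hypothesis on the mean of $A$ says exactly that $\int_T\tilde A\,dx=\beta\tr H$.

\subsection{The fixed point}
Given $q\in C^{0,1/2}(T)$, put $\rho=e^q/\int_Te^q\,dy$. By (MA) there are convex $C^{2,1/2}$ functions $v\in\Q_I$ and $w\in\Q_H$, vanishing at $0$, with
\[
\det D^2v=\rho,\qquad\det D^2w=\rho+b^2 .
\]
By \eqref{mean}, the function $\tilde A\circ\nabla v-\beta\Delta_vw$ has zero $\nu$-mean. So by (L) there is a unique $\Phi(q)\in C^{2,1/2}(T)$, vanishing at $0$, with
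\begin{equation}\label{Phi}
\Delta_v\big(\Phi(q)+\beta w\big)=\tilde A\circ\nabla v .
\end{equation}
A fixed point of $\Phi$ solves \eqref{reduced}.

Apply Proposition \ref{key} to $G=\Phi(q)+\beta w$, with $M=|\beta|\|H\|+\sup|\tilde A|$. The periodic part of $G$ differs from $\Phi(q)$ by the periodic part of $\beta w$, which is $CM$-Lipschitz by Lemma \ref{grad}. So part (i) gives a constant $M_0$, \emph{independent of $q$}, with $\osc\Phi(q)\le M_0$. If also $\osc q\le M_0$, then $\rho\ge e^{-M_0}$, and part (ii) gives $[\Phi(q)]_{1/2}\le M_1$, again independently of $q$. Thus $\Phi$ maps the set
\[
\K=\{q:\ q(0)=0,\ \osc q\le M_0,\ [q]_{1/2}\le M_1\}
\]
into itself. This set is convex and compact in $C^0(T)$.

The map $\Phi$ is continuous on $\K$. Indeed, suppose $q_j\to q$ in $\K$. By (MA) and (L), the functions $\Phi(q_j)$ and the periodic parts of $v_j$, $w_j$ are bounded in $C^{2,1/2}$. Any subsequential $C^2$ limit solves the three equations associated with $q$. By uniqueness, $\Phi(q_j)\to\Phi(q)$.

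Schauder's theorem now gives $q\in\K$ with $\Phi(q)=q$. If $q\in C^{l,1/2}$, then $v,w\in C^{l+2,1/2}$ by (MA), and so $q\in C^{l+2,1/2}$ by \eqref{Phi} and (L). Hence the solution is smooth, and Theorem \ref{main} is proved.\qed

\begin{rmk}
The $C^2$ bounds on $v$ and $w$, and the lower bound on $\rho$, depend only on $\Gamma$ and on upper bounds for $\|H\|$, $|\beta|$ and $\sup|A|$. In the regime of \cite{SS} we have $\cos\hth\to0$ and $\sin\hth\to-1$, while these quantities stay bounded. So $F=(\chi-\cos\hth\,\omega)/|\sin\hth|$ is positive there, as it is in their construction.
\end{rmk}

\begin{rmk}\label{ode}
Suppose $\Gamma=\Z^2$ and $A=A(x_1)$. By uniqueness, $\Phi$ preserves the functions of $y_1$ in $\K$, so there is a solution depending on $y_1$ only.

In this situation we can also allow $\sin\hth=0$. The class $[F]$ is then represented by a matrix $\left(\begin{smallmatrix}\kappa&\sigma\\\bar\sigma&-\kappa\end{smallmatrix}\right)$. For $\omega=\operatorname{diag}(\rho,1)$ take $F=\left(\begin{smallmatrix}\kappa\rho&\sigma\\\bar\sigma&-\kappa\end{smallmatrix}\right)$. Then $\det(\omega-\ii F)=(1+\kappa^2)\rho+|\sigma|^2>0$, so \eqref{system} reduces to
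\[
\Delta_v\big(\log\rho+2\alpha|\sigma|^2y_1^2\big)=-4A\circ\nabla v-4\alpha(1+\kappa^2).
\]
The same fixed point argument solves this, with $2\alpha|\sigma|^2y_1^2$ in place of $\beta w$. This proves \cite[Theorem 15]{SS} for every class.
\end{rmk}

\section{Large radius limit and Theorem \ref{large}}
For periodic $G$, Proposition \ref{key}(i) holds in every dimension. Indeed, when $B=0$ and $|\Delta_vG|\le1$, the $n$-dimensional form of \eqref{abp} is
\[
1\le(1+|t|/n)^n\,\nu(E_t/\Gamma)\le e^{|t|}\nu(E_t/\Gamma).
\]
So $E_{1/2}$ and $E_{-1/2}$ each have measure greater than $\frac12$ in $T$. They intersect, and Lemma \ref{two} applies unchanged.

In place of part (ii) we quote, in this section only, the inhomogeneous Caffarelli-Guti\'errez estimate (\cite{CG}; see \cite[Section 4]{FS} for the periodic case). If $\lambda\le\det D^2v\le\lambda^{-1}$ and $g\in C^2(T)$, then
\[
[g]_\delta\le C\big(\osc g+\sup|\Delta_vg|\big),
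\]
where $\delta\in(0,1)$ and $C$ depend only on $n$, $\Gamma$ and $\lambda$.

Given $v$, use \eqref{mean} and (L) to find the invariant form $F'\in[F_0]-\frac dn[\omega_0]$ with $\Lambda_\omega F'=0$. Then $F=nF'+kd\,\omega$ lies in the required class and satisfies the first equation. Since $\Lambda^2_\omega(F\wedge F)=2(\Lambda_\omega F)^2-2|F|^2_\omega$, the second equation becomes
\[
\Delta_v\log\det D^2v=\Psi-\int_T\Psi\,d\nu,\qquad\Psi=-4A\circ\nabla v-\frac{8\alpha}{k^2}|F'|_\omega^2 .
\]
Construct $v$ from $q$ as in Section \ref{fix}, and define $\Phi(q)$ by $\Delta_v\Phi(q)=\Psi-\int_T\Psi\,d\nu$ and $\Phi(q)(0)=0$.

Put $M=8\sup|A|+1$. The two estimates above provide constants $M_0$, then $\delta$ and $M_1$, with the following property. If $\osc q\le M_0$ and $|\Delta_v\Phi(q)|\le M$, then $\osc\Phi(q)\le M_0$ and $[\Phi(q)]_\delta\le M_1$. Define $\K$ with these constants and exponent $\delta$; it does not depend on $k$.

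By (MA) and (L), $|F'|_\omega$ is bounded uniformly for $q\in\K$, in terms of $n$, $\Gamma$, $d$ and $M$. So for large $k$ we have $|\Delta_v\Phi(q)|\le M$ on all of $\K$, and $\Phi(\K)\subset\K$. Continuity of $\Phi$ and smoothness of the fixed point follow as in Section \ref{fix}.\qed

\section{Extended gauge group and Theorem \ref{moment}}
The following computation is an explicit form of the equivariant Chern-Weil approach to moment maps, for which see Dervan-Hallam \cite{DH}.

Invariance of $\omega^{\rm dHYM}$ and equivariance of $\mu$ follow by change of variables in the integrals. Put $m=\phi+\bA(\zeta)$. By Cartan's formula, the infinitesimal action of $\zeta$ is
\[
Y=-\mathcal L_\zeta\bA=\iota_\eta\Omega-dm .
\]
Varying $\bA$ in the direction $a$ changes $m$ by $a(\eta)$ and $\Omega$ by $-da$. Hence the derivative of $\frac1n\int_Xm\,\Omega^n$ is
\[
\frac1n\int_Xa(\eta)\,\Omega^n-\int_Xm\,da\wedge\Omega^{n-1}
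=\int_Xa\wedge(\iota_\eta\Omega-dm)\wedge\Omega^{n-1}.
\]
Here we used $\iota_\eta(a\wedge\Omega^n)=0$ in the first term and Stokes' theorem in the second. The form $a\wedge Y$ is real. Multiplying by $e^{-\ii\hth}$ and taking real parts gives $d\langle\mu,\zeta\rangle(a)=\omega^{\rm dHYM}(Y,a)$.\qed

\end{document}
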